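\documentclass[12pt,twoside,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}

\title[An elementary proof of the WLP bound for powers of linear forms]{An elementary proof of the Weak Lefschetz bound for powers of general linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a polynomial ring in $n\ge 2$ variables modulo the $a$th powers of $n+1$ general linear forms. We give a short proof that multiplication by a general linear form is injective from degree $d-1$ to degree $d$ when $(n+1)(a-1)\ge 3d-1$, and that otherwise it has a kernel unless its source is zero. This contains the general bound of Booth, Singh, and Vraciu, their improved bounds for squares and cubes, and their sharpness theorem for squares. Boij and Lundqvist recently obtained this threshold from a dimension formula for fat points. Our proof is self-contained and rests on the product rule and Euler's formula.
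\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\F$ is a field of characteristic zero and $P_n=\F[x_1,\dots,x_n]$. A standard graded Artinian algebra $A$ has the \textit{Weak Lefschetz Property} (\textit{WLP}) if, for a general linear form $\ell$, each map $\times\ell:A_{d-1}\to A_d$ is injective or surjective. Monomial complete intersections have this property by a theorem of Stanley \cite{Stanley}.

One more generator changes the picture. In suitable coordinates, the $a$th powers of $n+1$ general linear forms generate the ideal
\[
I_{n,a}=\big(x_1^a,\dots,x_n^a,(x_1+\cdots+x_n)^a\big).
\]
Following work that includes \cite{HSS} and \cite{MMN}, Boij and Lundqvist \cite{BL23} showed that $P_n/I_{n,a}$ fails WLP for all $n\ge4$ and $a\ge2$, with four exceptions. Booth, Singh, and Vraciu \cite{BSV} asked in which degrees $\times\ell$ is nevertheless injective. They proved injectivity from degree $d-1$ to degree $d$ in each of these cases:
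\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item $d\ge a\ge 2$ and $n\ge\left\lceil\frac{2d}{a-1}\right\rceil+\frac{2d-1}{a-1}$ \cite[Theorem 1.1]{BSV};
\item $a=2$ and $n\ge 3d-2$ \cite[Theorem 3.7]{BSV};
\item $a=3$ and $n\ge\frac{3d-3}{2}$ \cite[Theorem 4.10]{BSV}.
\end{enumerate}
They also showed that (ii) is sharp \cite[Theorem 5.1]{BSV}. We give an elementary proof of the following statement, which contains all four results.

\begin{theorem}\label{main}
Let $n,d\ge1$ and $a\ge2$, and put $A=P_n/I_{n,a}$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
\item If $(n+1)(a-1)\ge 3d-1$, then $\times\ell:A_{d-1}\to A_d$ is injective for every linear form $\ell=z_1x_1+\cdots+z_nx_n$ whose coefficients are distinct and nonzero.
\item If $(n+1)(a-1)\le 3d-2$, $n\ge2$, and $A_{d-1}\ne0$, then $\times\ell:A_{d-1}\to A_d$ is not injective for any linear form $\ell$.
\end{enumerate}
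\end{theorem}

Condition (i) implies $n(a-1)\ge4d-1$, so it is covered by (a). Conditions (ii) and (iii) are exactly the hypothesis of (a) for $a=2$ and $a=3$. Part (b) for $a=2$ gives \cite[Theorem 5.1]{BSV}, where the necessary assumption $A_{d-1}\neq0$ is left implicit.

The threshold in Theorem \ref{main} is known. Boij and Lundqvist \cite[Section 3]{BL26} found it by computing the Hilbert series of $A/(\ell)$ and comparing it with the series in Fr\"oberg's conjecture. Their computation uses Emsalem--Iarrobino duality, the socle degree found in \cite{BL23}, and the formula of Laface, Postinghel, and Santana S\'anchez \cite{LPS} for linear systems with multiple points on a rational normal curve. The proofs in \cite{BSV} start from Stanley's theorem, describe the initial ideal of $I_{n,a}$ separately for each of (i)--(iii), and then apply results of Wiebe and of Eddings and Vraciu. That initial ideal has since been determined for all exponents \cite{JLMO}. As explained in \cite{BSV}, case (ii) also follows from the lattice path bound of \cite{CLN}.

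Our contribution is the proof. It uses none of the results above and computes no initial ideal or Hilbert function. The idea for (a) is to write $A$ as $\F[x_0,\dots,x_n]/(x_0^a,\dots,x_n^a,L)$ with $L=x_0+\cdots+x_n$. Any three variables support a derivation that kills both $L$ and $\ell$. Applying it to a relation $\ell Q=0$ gives a relation of the same kind in which the degree has dropped by one and three exponents have dropped by one. This allows an induction on $d$, and it accounts for the coefficient $3$ in the bound.

Section 2 gives a test for ideal membership by derivatives. Section 3 proves (a), and Section 4 proves (b) by reading off a kernel element from a power series. Three ingredients have earlier sources. Differentiating a relation to lower the exponents is the method of Reid, Roberts, and Roitman \cite{RRR} for monomial complete intersections. The membership test is a dual form of the first fundamental theorem of invariant theory for $\mathrm{SL}_2$; see \cite{HMSV} for the classical graph notation and \cite{SX} for the connection with powers of linear forms. The identity by which we prove it is a form of the Casimir identity for $\mathfrak{sl}_2$. Finally, the series in Section 4 is modeled on the relations for fusion products in \cite{FF}.

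\section{A test for ideal membership}

The induction requires unequal exponents, so we allow them from the start.

\begin{notation}
Let $n\ge1$ and $\N=\{0,1,2,\dots\}$.
\begin{enumerate}[itemsep=5pt]
\item Put $S=\F[x_0,\dots,x_n]$, $L=x_0+\cdots+x_n$, $\partial_i=\partial/\partial x_i$, and $\partial_{ij}=\partial_i-\partial_j$.
\item For an integer vector $\m=(m_0,\dots,m_n)$ with all $m_i\ge-1$, put $|\m|=\sum_i m_i$ and
\[
J(\m)=\big(L,\,x_0^{m_0+1},\dots,x_n^{m_n+1}\big)\subseteq S.
\]
This ideal is proper exactly when $\m\in\N^{n+1}$. Eliminating $x_0$ identifies the ring $S/J(a-1,\dots,a-1)$ with $P_n/I_{n,a}$.
\item Vectors are compared entrywise. The unit vectors are $\e_0,\dots,\e_n$, and $\e_T=\sum_{i\in T}\e_i$.
\item A \emph{graph} $G$ has vertex set $\{0,\dots,n\}$ and no loops. Edges may be repeated and are always counted with multiplicity. We write $\deg G=(\deg_0G,\dots,\deg_nG)$ for the vector of vertex degrees, and $\partial_G$ for the product of the operators $\partial_{ij}$ over the edges $ij$ of $G$, taken with $i<j$.
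\end{enumerate}
\end{notation}

\begin{obs}\label{lower}
Let $\m\in\N^{n+1}$, and let $\Delta=\sum_{i\in T}c_i\partial_i$ with $c_i\in\F$ satisfy $\Delta L=0$. Then $\Delta J(\m)\subseteq J(\m-\e_T)$.
\end{obs}

\begin{proof}
The operator $\Delta$ commutes with multiplication by $L$ and by $x_i$ for $i\notin T$. For $i\in T$ it sends multiples of $x_i^{m_i+1}$ to multiples of $x_i^{m_i}$.
\end{proof}

\begin{lemma}\label{test}
Let $\m\in\N^{n+1}$ and $Q\in S_k$. Then $Q\in J(\m)$ if and only if $\partial_GQ=0$ for every graph $G$ with $k$ edges and $\deg G\le\m$.
\end{lemma}

\begin{proof}
If $Q\in J(\m)$, then by Observation \ref{lower} the constant $\partial_GQ$ lies in the proper ideal $J(\m-\deg G)$, so it is zero.

We prove the converse by induction on $k$. The case $k=0$ is clear, and $J(\m)$ contains every monomial of degree greater than $|\m|$, so assume $1\le k\le|\m|$. For all $i\neq j$ we have $\partial_{ij}Q\in J(\m-\e_i-\e_j)$, by induction if $m_i,m_j\ge1$ and trivially otherwise. Consider the operator
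\[
E_{ij}=m_jx_i-m_ix_j+x_ix_j\partial_{ij}=-E_{ji}.
\]
It commutes with multiplication by $L$ and by $x_h$ for $h\ne i,j$. Moreover,
\[
E_{ij}(x_i^{m_i}g)=x_i^{m_i+1}(m_jg+x_j\partial_{ij}g)\qquad\text{for all }g\in S,
\]
and symmetrically in $j$. Hence $E_{ij}$ maps $J(\m-\e_i-\e_j)$ into $J(\m)$. It follows that $J(\m)$ contains
\begin{align*}
\sum_{i<j}E_{ij}\partial_{ij}Q
&=\sum_{i,j}\Big((m_jx_i-m_ix_j)\,\partial_iQ+x_ix_j\,(\partial_i^2Q-\partial_i\partial_jQ)\Big)\\
&=k|\m|\,Q-L\sum_im_i\partial_iQ+L\sum_ix_i\partial_i^2Q-k(k-1)\,Q,
\end{align*}
where the second equality is Euler's formula. Modulo $L$ this is $k(|\m|-k+1)Q$, a nonzero multiple of $Q$. Thus $Q\in J(\m)$.
\end{proof}

\section{Injectivity for ideals generated by arbitrary powers}

\begin{notation}\label{D}
Fix distinct $z_0,\dots,z_n\in\F$ and put $\ell=\sum_iz_ix_i$. For $i\ne j$ and for a graph $G$, let
\[
D_{ij}=D_{ji}=\frac{\partial_i-\partial_j}{z_i-z_j},\qquad D_G=\prod_{ij\in G}D_{ij}.
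\]
Then $D_{ij}L=0$ and $D_{ij}\ell=1$. Since $D_G$ is a nonzero multiple of $\partial_G$, it can replace $\partial_G$ in Lemma \ref{test}.
\end{notation}

The argument is already visible for the squares of five variables.

\begin{example}
Let $\m=(1,1,1,1,1)$, and let $Q$ be a linear form with $\ell Q\in J(\m)$. For disjoint edges $ij$ and $uv$ we have $0=D_{ij}D_{uv}(\ell Q)=D_{ij}Q+D_{uv}Q$. Two edges that share a vertex are both disjoint from the edge on the remaining two vertices, so they give the same value. Thus all the numbers $D_{ij}Q$ are equal. The displayed relation then forces them to vanish, and $Q\in J(\m)$.
\end{example}

In general the product rule gives $d$ numbers whose sum is zero, and the inductive hypothesis shows that they are equal.

\begin{theorem}\label{inj}
Let $d\ge1$, and let $\m\in\N^{n+1}$ satisfy
\begin{equation}\label{hyp}
|\m|\ge3d-1\qquad\text{and}\qquad|\m|-m_i\ge2d-1\quad\text{for all }i.
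\end{equation}
If $Q\in S_{d-1}$ and $\ell Q\in J(\m)$, then $Q\in J(\m)$.
\end{theorem}

\begin{proof}
We use induction on $d$. Fix a graph $G$ with $d-1$ edges and $\deg G\le\m$. By Lemma \ref{test}, it is enough to show that $D_GQ=0$. Call a vertex $i$ \emph{free} if $\deg_iG<m_i$.

\smallskip
\emph{Step 1: adding an edge.} We first arrange that some free vertex $v$ satisfies
\begin{equation}\label{slack}
|\m|-m_i\ge2d\quad\text{for all }i\ne v.
\end{equation}
If all $m_i<d$, then \eqref{slack} follows from $|\m|\ge3d-1$ for any $v$, and a free vertex exists because $2d-2<|\m|$. If some $m_v\ge d$, then $v$ is free, and we replace $m_v$ by $m_v+1$. This leaves $J(\m)$ unchanged in degrees at most $d$, preserves \eqref{hyp}, and gives \eqref{slack}.

Since $2d-2<|\m|-m_v$, there is a second free vertex $u\ne v$. The graph $G+uv$ has $d$ edges and $\deg(G+uv)\le\m$. Lemma \ref{test} and the product rule now give
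\begin{equation}\label{sum}
0=D_{G+uv}(\ell Q)=D_GQ+\sum_{ij\in G}D_{G-ij+uv}\,Q.
\end{equation}
For $d=1$ the sum is empty and we are done. For $d\geq 2$ we show that each of its $d-1$ terms equals $D_GQ$. Then \eqref{sum} reads $d\cdot D_GQ=0$, which finishes the proof.

\smallskip
\emph{Step 2: moving an edge.} Let $ij$ be an edge of $G$, labeled so that $i\ne v$, and put $H=G-ij$. We must show that $D_H(D_{ij}-D_{uv})Q=0$. Move one endpoint at a time:
\[
D_{ij}-D_{uv}=(D_{ij}-D_{iv})+(D_{iv}-D_{uv}).
\]
Let $\Delta$ be one of the two differences on the right. It suffices to prove $D_H\Delta Q=0$, and we may assume $\Delta\ne0$. Then the two edges in $\Delta$ cover a set $T$ of exactly three vertices, and $v\in T$. Also
\begin{equation}\label{room}
\deg H+\e_T\le\deg(G+uv)\le\m,
\end{equation}
so $\m'=\m-\e_T$ lies in $\N^{n+1}$. This vector satisfies \eqref{hyp} for $d-1$. Indeed, $|\m'|\ge3d-4$ and $|\m'|-m'_v=|\m|-m_v-2\ge2d-3$, while for $h\ne v$ inequality \eqref{slack} gives $|\m'|-m'_h\ge|\m|-m_h-3\ge2d-3$.

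Since $\Delta$ kills both $L$ and $\ell$, Observation \ref{lower} gives
\[
\ell\,\Delta Q=\Delta(\ell Q)\in J(\m').
\]
By induction, $\Delta Q\in J(\m')$. As $\deg H\le\m'$ by \eqref{room}, Lemma \ref{test} yields $D_H\Delta Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For $n\ge2$, apply Theorem \ref{inj} with $z_0=0$ and $\m=(a-1,\dots,a-1)$. The second condition in \eqref{hyp} holds because
\[
|\m|-m_i=\tfrac{n}{n+1}|\m|\ge\tfrac23(3d-1)>2d-1.
\]
For $n=1$ we have $A=\F[x_1]/(x_1^a)$, and the hypothesis gives $d<a$, so the claim is clear.
\end{proof}

\section{Failure of injectivity beyond the bound}

We now assume the hypotheses of Theorem \ref{main}(b) and construct an element of the kernel.

\begin{notation}
Put $b=a-1$, $k=d-1$, $s=(n+1)b$, and $J=J(b,\dots,b)$, so that $A=S/J$. Let $\ell=\sum_iz_ix_i$, where $z\in\F^{n+1}$ is now arbitrary. In $S[[t]]$ define
\[
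\psi=\sum_{i=0}^n\frac{z_ix_i}{1-tz_i},\qquad W=\prod_{i=0}^n(1-tz_i)^b.
\]
Writing $[t^j]$ for the coefficient of $t^j$, we set, for $j\ge0$,
\begin{equation}\label{Qj}
Q_j=d\,[t^j]\int_0^1W(\psi-\tau\ell)^k\,\mathrm{d}\tau\ \in S_k.
\end{equation}
Here we integrate a polynomial in $\tau$ formally. The coefficients of $Q_j$ are polynomials in $z$.
\end{notation}

\begin{lemma}\label{kernel}
If $j\geq0$ and $s-2d<j<d$, then $\ell Q_j=[t^j]\,W\psi^d\in J$.
\end{lemma}

\begin{proof}
Integration gives $\ell Q_j=[t^j]\,W\big(\psi^d-(\psi-\ell)^d\big)$. The term $(\psi-\ell)^d$ is divisible by $t^d$, so it does not contribute. Next, $t\psi+L=\sum_ix_i/(1-tz_i)$. Therefore, coefficientwise modulo $J$,
\[
t^dW\psi^d\equiv\sum_{\substack{|\alpha|=d\\0\le\alpha_i\le b}}\binom{d}{\alpha_0,\dots,\alpha_n}\,x^\alpha\prod_{i=0}^n(1-tz_i)^{b-\alpha_i}.
\]
The right-hand side is a polynomial in $t$ of degree at most $s-d<j+d$.
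\end{proof}

The assumption $s\le3d-2$ says precisely that $j=k$ is allowed in Lemma \ref{kernel}.

\begin{proof}[Proof of Theorem \ref{main}(b)]
It suffices to find one $j$ as in Lemma \ref{kernel} and one $z$ with $Q_j\notin J$. Then $Q_j\notin J$ on a dense Zariski open set of $z$, where $\times\ell$ consequently has a kernel. Since injectivity is also an open condition, it holds for no $z$. We treat squares first, because there a single substitution is enough.

\smallskip
\emph{Squares.} Let $a=2$. The nonzero space $A_k$ is spanned by the square-free monomials of degree $k$ in $x_1,\dots,x_n$. Hence $k\le n$, and $x_1\cdots x_k\notin J$ by symmetry. Take $\ell=x_1+\cdots+x_k$. Then $\psi=\ell/(1-t)$ and $W=(1-t)^k$, so $\ell Q_k=[t^k]\,\ell^d/(1-t)=\ell^d$ in $S$. Thus $Q_k=\ell^k\equiv k!\,x_1\cdots x_k\not\equiv0\pmod J$.

\smallskip
\emph{Arbitrary powers.} Take the $z_i$ distinct, and let $G$ be a graph with $k$ edges and all degrees at most $b$. In Notation \ref{D} we have $D_{uv}\psi=(1-tz_u)^{-1}(1-tz_v)^{-1}$. Since $\psi-\tau\ell$ is linear in the $x_i$, formula \eqref{Qj} gives
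\begin{equation}\label{value}
D_GQ_j=d!\,[t^j]\int_0^1\prod_{i=0}^n(1-tz_i)^{b-\deg_iG}\prod_{uv\in G}\big(1-\tau(1-tz_u)(1-tz_v)\big)\,\mathrm{d}\tau.
\end{equation}
By Lemma \ref{test}, we need only choose $G$ and $j$ so that the right-hand side is a nonzero polynomial in $z$.

Let $z^\beta$ be a monomial of degree $j$ with all $\beta_i\le b$, such that $\beta_i\in\{0,b\}$ whenever $i$ lies on an edge of $G$. Each $z_i$ occurs in exactly $b$ factors of the integrand, and it occurs linearly in each. So to form $z^\beta$ we must take $z_i$ from all of these factors if $\beta_i=b$, and from none if $\beta_i=0$. An edge factor therefore contributes $\pm\tau$ to the coefficient if the edge meets the support of $\beta$, and $1-\tau$ otherwise. If $c$ edges meet the support, the coefficient of $z^\beta$ in \eqref{value} is
\[
\pm\,d!\,\prod_{i=0}^n\binom{b}{\beta_i}\int_0^1\tau^c(1-\tau)^{k-c}\,\mathrm{d}\tau,
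\]
which is a nonzero rational number. It remains to exhibit $G$, $j$, and $\beta$.

Suppose that $2k\le nb$. Take the first $2k$ terms of the periodic sequence $1,2,\dots,n,1,2,\dots$ and split them into consecutive pairs. As $n\ge2$, these pairs are the edges of a graph $G$. Its degrees are at most $b$, and the vertex $0$ is isolated. Write $k=qb+r$ with $0\le r<b$, and take $j=k$ and $z^\beta=z_0^r(z_1\cdots z_q)^b$.

Suppose instead that $2k>nb$. Then $s-2d<b<d$, so we may take $j=b$ and $z^\beta=z_0^b$. Any graph with $k$ edges and degrees at most $b$ will serve as $G$, and one exists by Lemma \ref{test} because $A_k\ne0$.
\end{proof}

\end{document}
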